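\documentclass[12pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\epsilon}

\title{Submultiplicative norms, flattenings and entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
We prove that the injective and projective norms of a complex tensor of large order and bounded local dimension agree up to a subexponential factor as soon as its flattenings have subexponential rank. No symmetry is assumed, and the factors carry arbitrary norms. We deduce that on a product of normed linear systems the two induced norms are asymptotically equivalent exactly when the dimension grows subexponentially. For a section ring twisted by a holomorphic self-map, this happens exactly when the map has zero topological entropy.

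\tableofcontents

\section{Introduction}

Let $\mathcal{A}$ be a commutative $\C$-algebra without zero divisors, for instance the function field of a projective manifold. Given non-zero subspaces $V_1, V_2, \ldots \subset \mathcal{A}$ of dimension at most $d$, each endowed with a norm, consider their products
\begin{equation}
A_k := V_1 \cdots V_k = \operatorname{Im}\big(V_1 \otimes \cdots \otimes V_k \to \mathcal{A}\big).
\end{equation}
The projective and injective tensor norms, recalled in (\ref{eq_norms}), induce quotient norms $N_k^{\pi} \geq N_k^{\eps}$ on $A_k$. The first one measures the cost of factorization:
\begin{equation}
N_k^{\pi}(f) = \inf \Big\{ \sum_a \|v_{a,1}\| \cdots \|v_{a,k}\| \, : \, f = \sum_a v_{a,1} \cdots v_{a,k}, \ v_{a,j} \in V_j \Big\}.
\end{equation}
The second one is the least sup-norm of a section of $\mathcal{O}(1, \ldots, 1)$ over $\mathbb{P}(V_1^*) \times \cdots \times \mathbb{P}(V_k^*)$ which is mapped to $f$. We denote by $\Gamma_k$ the maximum of $N_k^{\pi} / N_k^{\eps}$ over $A_k \setminus \{0\}$, and call the two sequences of norms \textit{equivalent} ($N^{\pi} \sim N^{\eps}$) if $\log \Gamma_k = o(k)$.

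Two extreme cases are understood. If all $V_j$ are the same subspace with the same norm, then $N^{\pi} \sim N^{\eps}$ by Finski's theorem on symmetric algebras \cite[Theorems 3.1 and 3.13]{Fin}. His classification of submultiplicative norms on section rings rests on that theorem. If the $V_j$ are copies of a space of dimension at least $2$ in independent variables, then $A_k$ is a full tensor power and $\Gamma_k$ grows exponentially, see Aubrun--M\"uller-Hermes \cite[Theorem 1.1]{AMH} and the earlier result of Pisier quoted in \cite{Fin}. Our first theorem locates the boundary between these two behaviors.

\begin{thm}\label{thm_alg}
For any $d \geq 2$ and $\eta > 0$, there is $C = C(d, \eta)$ such that for all $V_j$ as above and all $k \geq 1$,
\begin{equation}\label{eq_alg}
\frac{\sqrt{\dim A_k}}{64 \, d k \log (5k)} \leq \Gamma_k \leq e^{\eta k} \cdot (\dim A_k)^C.
\end{equation}
In particular, $N^{\pi} \sim N^{\eps}$ if and only if $\log \dim A_k = o(k)$.
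\end{thm}

\begin{rem}
a) The norms on different $V_j$ are unrelated and may degenerate arbitrarily fast. So the equivalence, a metric property by definition, does not depend on the norms at all.

b) For section rings, \cite{Fin} goes on to compare both norms with a sup-norm over the manifold itself. In the generality of Theorem \ref{thm_alg} this further comparison is false, see Example \ref{ex_sup}.
\end{rem}

Sequences of distinct linear systems arise naturally in dynamics. Let $\sigma$ be a surjective holomorphic self-map of a connected complex projective manifold $X$, and let $L$ be a very ample line bundle. The \textit{twisted section ring} of Artin--Van den Bergh \cite{AV} is
\begin{equation}
\oplus_{k \geq 0} H^0(X, L_k), \qquad L_k := L \otimes \sigma^* L \otimes \cdots \otimes (\sigma^{k-1})^* L,
\end{equation}
with the noncommutative product $f \cdot g := f \otimes (\sigma^k)^* g$ for $f$ of degree $k$. Fix a norm on $V := H^0(X, L)$ and transport it to $V_j := (\sigma^{j-1})^* V$. Then $\oplus A_k$ is the subring generated by $V$, and $N^{\pi}$ is the largest submultiplicative graded norm on it which extends the norm of $V$.

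\begin{thm}\label{thm_dyn}
For any norm on $H^0(X, L)$, we have $N^{\pi} \sim N^{\eps}$ if and only if the topological entropy of $\sigma$ vanishes.
\end{thm}

Both statements come from a theorem on individual tensors, which is the main result of this article. For $T \in V_1 \otimes \cdots \otimes V_k$ and $S \subset \{1, \ldots, k\}$, the \textit{flattening} of $T$ along $S$ is the associated linear map $\otimes_{j \notin S} V_j^* \to \otimes_{j \in S} V_j$. We denote its image by $W_S(T)$ and define the \textit{flattening rank}
\begin{equation}
r(T) := \max_S \dim W_S(T).
\end{equation}

\begin{thm}\label{thm_main}
For any $d \geq 2$ and $\eta > 0$, there is $C = C(d, \eta)$ such that for any $k \geq 1$, any complex normed spaces $V_1, \ldots, V_k$ of dimension at most $d$, and any $T \in V_1 \otimes \cdots \otimes V_k$,
\begin{equation}\label{eq_main}
\|T\|_{\pi} \leq e^{\eta k} \cdot r(T)^C \cdot \|T\|_{\eps}.
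\end{equation}
\end{thm}

\begin{rem}
a) A symmetric tensor has $r(T) \leq (k+1)^{d-1}$. Hence Theorem \ref{thm_main} contains the equivalence of injective and projective norms from \cite{Fin}, and shows that symmetry matters there only through this rank bound. The comparison of the injective norm of a symmetric tensor with the sup-norm of the associated polynomial is a separate result, due to Dimant--Galicer--Rodr\'iguez \cite{DGR}.

b) For a fixed order $k$, cross norms on tensors of bounded rank were compared by Fern\'andez-Unzueta \cite[Theorem 2.1]{FU}. The elementary bounds, such as (\ref{eq_triv}), lose a constant factor for each $V_j$. The content of (\ref{eq_main}) is that this factor can be brought arbitrarily close to $1$.

c) The theorem fails over $\mathbb{R}$, and it fails if only flattenings along intervals are controlled. The factor $e^{\eta k}$ cannot be omitted, and $C$ must depend on $d$. See Section \ref{sec_ex}.
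\end{rem}

There is also a converse.

\begin{thm}\label{thm_low}
Let $V_1, \ldots, V_k$ be as in Theorem \ref{thm_main}. Any subspace $W \subset V_1 \otimes \cdots \otimes V_k$ of dimension $n \geq 1$ contains $T \neq 0$ with
\begin{equation}
\|T\|_{\pi} \geq \frac{\sqrt{n}}{64 \, d k \log(5k)} \cdot \|T\|_{\eps}.
\end{equation}
\end{thm}

Applied to the spaces $W_S(T)$, Theorems \ref{thm_main} and \ref{thm_low} give a characterization. For a sequence of tensors $T$ of order $k \to \infty$ and bounded local dimension, the two norms agree up to $e^{o(k)}$ on all the spaces $W_S(T)$ if and only if $r(T) = e^{o(k)}$.

Let us explain how Theorem \ref{thm_main} is proved. The argument of \cite{Fin} regards symmetric tensors as sections over a fixed projective space and applies the Ohsawa--Takegoshi theorem. No such manifold is available here, and we use no $L^2$-estimates.

We first bound the Hilbert--Schmidt norm by the injective norm when the $V_j$ are Hermitian. This step is an entropy decrement argument. It borrows the idea of conditioning on a few coordinates from Raghavendra--Tan \cite{RT}, in the quantum form of Brand\~ao--Harrow \cite{BH}.

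General norms cannot be replaced by Hermitian ones, as this would cost $d^{k/2}$. Instead, we apply the Hermitian bound to ellipsoids inscribed in the dual unit balls. This shows that the points where $|T|$ is almost maximal gather around at most $r(T)$ centers. It also shows that for a sparse random set $B$ of factors, every evaluation of $T$ outside $B$ is either negligible or concentrated near one decomposable tensor. The factors in $B$ can then be split off at a cost $e^{\eta |B|}$, and we conclude by induction.

The plan is the following. Section \ref{sec_prel} collects the tools from linear algebra and convexity. In Section \ref{sec_main} we prove Theorem \ref{thm_main}, assuming the Hermitian bound, which is the subject of Section \ref{sec_herm}. Theorems \ref{thm_low}, \ref{thm_alg} and \ref{thm_dyn} are proved in Section \ref{sec_appl}.

\textbf{Notation}. Normed spaces are complex and of dimension at most $d$, where $d \geq 2$. We write $[k] := \{1, \ldots, k\}$, $S^c := [k] \setminus S$ and $E_j := V_j^*$, and denote by $\Sigma_S$ the product of the unit spheres of $E_j$, $j \in S$. Tensors in $\otimes_{j \in S} V_j$ are regarded as multilinear forms on $\prod_{j \in S} E_j$. For $T \in V_1 \otimes \cdots \otimes V_k$, we have
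\begin{equation}\label{eq_norms}
\|T\|_{\eps} := \max_{x \in \Sigma_{[k]}} |T(x)|, \qquad
\|T\|_{\pi} := \inf \Big\{ \sum_a \prod_j \|v_{a,j}\| \, : \, T = \sum_a v_{a,1} \otimes \cdots \otimes v_{a,k} \Big\}.
\end{equation}
Each of these norms is dual to the other one on $E_1 \otimes \cdots \otimes E_k$. For $x \in \Sigma_{S^c}$, we denote by $T(x, \cdot) \in \otimes_{j \in S} V_j$ the partial evaluation; these tensors span $W_S(T)$. For a multi-index $\alpha$, we denote by $|\alpha|$ the number of its non-zero entries.

\section{Preliminaries}\label{sec_prel}

In Section \ref{sec_flat} we cut a tensor in two at a cost equal to the rank of a flattening. In Section \ref{sec_reg} we approximate an arbitrary norm by a uniformly convex and smooth one.

\subsection{Flattenings and cross approximation}\label{sec_flat}

We begin with three elementary facts. First, $r(T)$ does not increase when linear maps are applied to the factors. Second, if $w \in W_S(T)$ and $I \subset S$, then $W_I(w) \subset W_I(T)$. Hence
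\begin{equation}\label{eq_hered}
r(w) \leq r(T) \quad \text{for any } w \in W_S(T).
\end{equation}
Third, expanding $T$ in Auerbach bases of the $V_j$ gives
\begin{equation}\label{eq_triv}
\|T\|_{\eps} \leq \|T\|_{\pi} \leq d^k \|T\|_{\eps}.
\end{equation}
The next lemma is the classical maximal volume argument, cf. \cite{GT}.

\begin{lem}\label{lem_cross}
Let $T \neq 0$ and let $B$ be a non-empty proper subset of $[k]$. There are $n \leq r(T)$, points $x^1, \ldots, x^n \in \Sigma_{B^c}$ and tensors $w_1, \ldots, w_n \in W_{B^c}(T)$ such that
\begin{equation}
T = \sum_{a = 1}^n w_a \otimes T(x^a, \cdot), \qquad \|w_a\|_{\eps} \leq 1.
\end{equation}
\end{lem}

\begin{proof}
Take a basis $u_1, \ldots, u_n$ of $W_{B^c}(T)$ and points $x^a \in \Sigma_{B^c}$ maximizing $|\det (u_b(x^a))|$. The maximum is positive, so there is a basis $w_a$ of $W_{B^c}(T)$ with $w_a(x^b) = \delta_{ab}$. By Cramer's rule and maximality, $|w_a| \leq 1$ on $\Sigma_{B^c}$. Any $w \in W_{B^c}(T)$ equals $\sum w(x^a) w_a$. We apply this to $w = T(\cdot, y)$, $y \in \Sigma_B$.
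\end{proof}

\subsection{Regularization of norms}\label{sec_reg}

Here we fix the quantitative form of convexity and smoothness used later. For unit vectors $x, y$ of a normed space, we measure the distance between the lines they span by
\begin{equation}
\delta(x, y) := \min \big\{ \|s x - t y\| \, : \, s, t \in \C, \ |s|^2 + |t|^2 = 1 \big\}.
\end{equation}
This function is symmetric and $\delta(x,x) = 0$. We shall not need a triangle inequality for it.

\begin{defn}
Let $K \geq 1$. A normed space $E$ is \textit{$K$-regular} if the following two conditions hold.

1) For any unit vectors $x, y$ and any $s, t \in \C$ with $|s|^2 + |t|^2 = 1$,
\begin{equation}\label{eq_conv}
\|s x + t y\|^2 \leq 2 \exp \big( - \delta(x, y)^2 / K \big).
\end{equation}

2) Any unit vector $z$ is the first element of a basis $e_0 = z, e_1, e_2, \ldots$ of $E$, with dual basis $e_a^*$, such that for all $c_a \in \C$ and all unit vectors $x$,
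\begin{gather}
\Big\| \sum_{a \geq 0} c_a e_a \Big\|^2 \leq |c_0|^2 + \frac{1}{2} \sum_{a \geq 1} |c_a|^2, \label{eq_sm1} \\
\|e_0^*\| = 1, \qquad \|e_a^*\| \leq K, \qquad \sum_{a \geq 0} |e_a^*(x)|^2 \leq 1 + K \delta(z, x)^2. \label{eq_sm2}
\end{gather}
We call such a basis \textit{adapted} to $z$.
\end{defn}

\begin{lem}\label{lem_reg}
Let $0 < \eta \leq 1$ and $K := 144 (d / \eta + \eta)$. Any normed space $(E, \|\cdot\|_0)$ of dimension at most $d$ carries a $K$-regular norm $\|\cdot\|$ with $e^{-\eta/2} \|\cdot\|_0 \leq \|\cdot\| \leq e^{\eta/2} \|\cdot\|_0$.
\end{lem}

\begin{proof}
We use the Moreau envelope. By John's theorem, there is a Hermitian norm $|\cdot|$ on $E$ with $|x| \leq \|x\|_0 \leq \sqrt{d} \, |x|$. Put
\begin{equation}
q_0(x) := \inf_{y \in E} \Big( \|y\|_0^2 + \frac{d}{\eta} |x - y|^2 \Big), \qquad q(x) := q_0(x) + \eta |x|^2.
\end{equation}
The function $q_0$ is convex, and $q_0(c x) = |c|^2 q_0(x)$ for $c \in \C$. Taking $y = x$ gives $q_0(x) \leq \|x\|_0^2$. From $\|x\|_0 \leq \|y\|_0 + \sqrt{d} \, |x - y|$ and the Cauchy--Schwarz inequality, we get $\|x\|_0^2 \leq (1 + \eta) q_0(x)$. So $\|\cdot\| := \sqrt{q}$ is a norm, it is as close to $\|\cdot\|_0$ as claimed, and
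\begin{equation}\label{eq_q}
|x|^2 / 2 \leq q(x) \leq 2 d |x|^2.
\end{equation}

Convexity of $q_0$ and the parallelogram identity give $q(u + v) \leq 2 q(u) + 2 q(v) - \eta |u - v|^2$. For $u = s x$ and $v = t y$, the right-hand side is at most $2 - \frac{\eta}{2d} \delta(x, y)^2$ by (\ref{eq_q}). As $K \geq 4d / \eta$, this proves (\ref{eq_conv}).

Let $M := d / \eta + \eta$. The function $q - M |\cdot|^2$ is an infimum of real affine functions, so it is concave. Hence, for a unit vector $z$, there is a real linear form $\phi$ with
\begin{equation}
q(z + v) \leq 1 + \phi(v) + M |v|^2 \quad \text{for all } v \in E.
\end{equation}
Choose $e_0^* \in E^*$ with $\|e_0^*\| = e_0^*(z) = 1$. On its kernel we have $q(z + v) \geq 1$, which forces $\phi$ to vanish there. By homogeneity and continuity, $q(c z + v) \leq |c|^2 + M |v|^2$ for $c \in \C$ and $v \in \ker e_0^*$. Therefore (\ref{eq_sm1}) holds if $e_1, e_2, \ldots$ is an orthogonal basis of $(\ker e_0^*, |\cdot|)$ with $|e_a|^2 = 1 / (2M)$.

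By (\ref{eq_q}), any $y \in E$ satisfies
\begin{equation}\label{eq_coord}
\sum_{a \geq 1} |e_a^*(y)|^2 = 2 M |y - e_0^*(y) z|^2 \leq 16 M \|y\|^2.
\end{equation}
In particular, $\|e_a^*\| \leq K$. Finally, let $x$ be a unit vector, and let $s, t$ realize the minimum $\delta := \delta(z, x) = \|s z - t x\|$. If $|t| \geq 1/2$, then (\ref{eq_coord}) for $y = s z - t x$ gives $\sum_{a \geq 1} |e_a^*(x)|^2 \leq 64 M \delta^2$. If $|t| < 1/2$, then $\delta \geq |s| - |t| \geq 1/3$, and (\ref{eq_coord}) for $y = x$ bounds the same sum by $144 M \delta^2$. Since $|e_0^*(x)| \leq 1$, this proves (\ref{eq_sm2}).
\end{proof}

\section{Tensors of small flattening rank}\label{sec_main}

This section contains the proof of Theorem \ref{thm_main}. In Section \ref{sec_block} we find a block of factors over which all partial evaluations have small projective norm. In Section \ref{sec_ind} we remove such blocks one after another. In Section \ref{sec_ex} we test the hypotheses on examples.

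\subsection{Almost maximizers and sparse blocks}\label{sec_block}

Our input is the following statement, whose proof is postponed to Section \ref{sec_herm}. We endow $\C^d$ with its standard Hermitian norm and standard basis $f_0, \ldots, f_{d-1}$, and denote by $\|\cdot\|_2$ the induced Hermitian norm on $(\C^d)^{\otimes k}$.

\begin{thm}\label{thm_herm}
For any $\tau > 0$, there is $\lambda = \lambda(d, \tau) \geq 4$ such that for any $k \geq 1$ and $T \in (\C^d)^{\otimes k}$,
\begin{equation}
\|T\|_2 \leq e^{\tau k} \cdot r(T)^{\lambda} \cdot \|T\|_{\eps}.
\end{equation}
\end{thm}

Now let the $V_j$ be arbitrary normed spaces, and let $T$ satisfy $\|T\|_{\eps} = 1$ and $r(T) \leq R$. For linear maps $u_j : \C^d \to E_j$, the form $T(u_1 \cdot, \ldots, u_k \cdot)$ has flattening rank at most $R$ and injective norm at most $\prod \|u_j\|$. So Theorem \ref{thm_herm} yields
\begin{equation}\label{eq_pull}
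\sum_{\alpha} \big| T(u_1 f_{\alpha_1}, \ldots, u_k f_{\alpha_k}) \big|^2 \leq \Lambda^2 \prod_{j = 1}^k \|u_j\|^2, \qquad \Lambda := e^{\tau k} R^{\lambda(d, \tau)}.
\end{equation}
We shall use this inequality for two different families of maps $u_j$.

\begin{prop}\label{prop_block}
For any $K \geq 1$ and $0 < \eta \leq 1$, there is $\kappa = \kappa(d, K, \eta) > 0$ with the following property. Assume that all $E_j$ are $K$-regular, that $\|T\|_{\eps} = 1$, and that $r(T) \leq R$ for an integer $2 \leq R \leq e^{\kappa k}$. Then there is a non-empty proper subset $B \subset [k]$ such that
\begin{equation}\label{eq_block}
R \cdot \|T(x, \cdot)\|_{\pi} \leq e^{3 \eta |B|} \quad \text{for all } x \in \Sigma_{B^c}.
\end{equation}
\end{prop}

\begin{proof}
We fix the constants in the following order. First,
\begin{equation}
D := K (4 \log d + 2), \qquad C_1 := 1 + K D / 2, \qquad \theta := \eta / (2 C_1) \in \, ]0, 1[.
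\end{equation}
Next, we take $p \in \, ]0, 1/4[$ so small that $d K p^{\theta / 2} \leq \eta$. Finally, we put $\tau := p / 2$, $\lambda := \lambda(d, \tau)$ and $\kappa := \eta p / (2 \lambda + 4)$.

Write $m := p k$, so that $\Lambda = e^{m/2} R^{\lambda}$ in (\ref{eq_pull}). The assumption $R \leq e^{\kappa k}$ reads $R^{\lambda + 2} \leq e^{\eta m / 2}$. Since $R \geq 2$ and $\lambda \geq 4$, it implies
\begin{equation}\label{eq_const}
(R + 1) \Lambda \leq e^m, \qquad R \leq e^{\eta m / 2}, \qquad m \geq 8.
\end{equation}

\textit{Step 1: almost maximizers gather around $R$ centers.} Consider
\begin{equation}
\mathcal{N} := \big\{ x \in \Sigma_{[k]} : |T(x)| \geq d^{-2m} \big\}, \qquad \Delta(x, y) := \sum_{j = 1}^k \delta(x_j, y_j)^2.
\end{equation}
We claim that there is $Z \subset \mathcal{N}$ with $|Z| \leq R$ such that any $x \in \mathcal{N}$ satisfies $\Delta(z, x) \leq D m$ for some $z \in Z$.

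For $x, y \in \Sigma_{[k]}$, define $u_j$ by $u_j f_0 = x_j / \sqrt{2}$, $u_j f_1 = y_j / \sqrt{2}$ and $u_j f_a = 0$ for $a \geq 2$. By (\ref{eq_conv}), we have $\|u_j\|^2 \leq \exp(- \delta(x_j, y_j)^2 / K)$. Hence (\ref{eq_pull}) gives
\begin{equation}\label{eq_mix}
2^{-k} \sum_{I \subset [k]} |T(x_I, y_{I^c})|^2 \leq \Lambda^2 \exp \big( - \Delta(x, y) / K \big),
\end{equation}
where $(x_I, y_{I^c})$ has coordinates $x_j$ for $j \in I$ and $y_j$ for $j \notin I$.

Suppose that $x^0, \ldots, x^R \in \mathcal{N}$ satisfy $\Delta(x^a, x^b) > D m$ for all $a \neq b$. Summing (\ref{eq_mix}) over these pairs and using (\ref{eq_const}), we find $I \subset [k]$ with
\begin{equation}
\sum_{a \neq b} |T(x^a_I, x^b_{I^c})|^2 < (R + 1)^2 \Lambda^2 e^{- D m / K} \leq d^{-4m}.
\end{equation}
The diagonal entries of the matrix $(T(x^a_I, x^b_{I^c}))_{a, b}$ have modulus at least $d^{-2m}$, and its off-diagonal part has operator norm less than $d^{-2m}$. So this matrix has rank $R + 1$. But its columns are obtained by evaluating elements of $W_I(T)$ at the points $x^a_I$, so its rank is at most $R$. This contradiction proves the claim: take for $Z$ a maximal subset of $\mathcal{N}$ in which $\Delta > D m$ for all pairs of distinct points.

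\textit{Step 2: choice of the block.} For $z \in Z$ and $j \in [k]$, fix a basis $(e^z_{j, a})_a$ of $E_j$ adapted to $z_j$, and let $T^z_{\alpha} := T(e^z_{1, \alpha_1}, \ldots, e^z_{k, \alpha_k})$. Define $u_j$ by $u_j f_0 = e^z_{j, 0}$ and $u_j f_a = \sqrt{2} \, e^z_{j, a}$ for $1 \leq a < \dim E_j$, and by zero on the remaining basis vectors. Then $\|u_j\| \leq 1$ by (\ref{eq_sm1}), so (\ref{eq_pull}) gives
\begin{equation}\label{eq_weight}
\sum_{\alpha} 2^{|\alpha|} |T^z_{\alpha}|^2 \leq \Lambda^2.
\end{equation}

Let $B \subset [k]$ be a random set containing each $j$ independently with probability $p$. Denote by $\alpha_B$ the restriction of $\alpha$ to $B$, and put
\begin{equation}
Y := \sum_{z \in Z} \sum_{\alpha} p^{- |\alpha_B|} |T^z_{\alpha}|^2.
\end{equation}
The expectation of $p^{-|\alpha_B|}$ is $(2 - p)^{|\alpha|}$. By (\ref{eq_weight}), the expectation of $Y$ is at most $R \Lambda^2$, so the event $Y > 2 R \Lambda^2$ has probability less than $1/2$. By Chebyshev's inequality, the event $\big| |B| - m \big| > m / 2$ has probability at most $4 / m \leq 1/2$. We fix $B$ for which neither event occurs. As $2 R \Lambda^2 \leq e^{2m}$ by (\ref{eq_const}), we then have
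\begin{equation}\label{eq_B}
m / 2 \leq |B| \leq 2 m < k, \qquad \sum_{\alpha \, : \, \alpha_B = \beta} |T^z_{\alpha}|^2 \leq e^{2m} p^{|\beta|} \quad \text{for all } z \in Z \text{ and all } \beta.
\end{equation}

\textit{Step 3: partial evaluations.} Let $x \in \Sigma_{B^c}$. Since $R \leq e^{\eta |B|}$ by (\ref{eq_const}) and (\ref{eq_B}), it suffices to show that $\|T(x, \cdot)\|_{\pi} \leq e^{2 \eta |B|}$.

If $\|T(x, \cdot)\|_{\eps} < d^{-2m}$, then $\|T(x, \cdot)\|_{\pi} \leq 1$ by (\ref{eq_triv}), because $|B| \leq 2m$.

Otherwise, $x$ extends to a point of $\mathcal{N}$. By Step 1, there is $z \in Z$ with $\sum_{j \notin B} \delta(z_j, x_j)^2 \leq D m$. We use the bases adapted to this $z$ and omit the superscript. Then
\begin{equation}
T(x, \cdot) = \sum_{\beta} c_{\beta} \bigotimes_{j \in B} e^*_{j, \beta_j}, \qquad c_{\beta} = \sum_{\alpha \, : \, \alpha_B = \beta} T_{\alpha} \prod_{j \notin B} e^*_{j, \alpha_j}(x_j).
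\end{equation}
We have two bounds on these coefficients. The Cauchy--Schwarz inequality, (\ref{eq_B}) and (\ref{eq_sm2}) give
\begin{equation}
|c_{\beta}|^2 \leq e^{2m} p^{|\beta|} \prod_{j \notin B} \big( 1 + K \delta(z_j, x_j)^2 \big) \leq e^{2 C_1 m} p^{|\beta|}.
\end{equation}
Also, $c_{\beta}$ is the value of $T$ at the vectors $x_j$, $j \notin B$, and $e_{j, \beta_j}$, $j \in B$. All of them have norm at most $1$ by (\ref{eq_sm1}), so $|c_{\beta}| \leq 1$. Consequently,
\begin{equation}
|c_{\beta}| \leq |c_{\beta}|^{\theta} \leq e^{\eta m / 2} p^{\theta |\beta| / 2}.
\end{equation}
Since $\|e^*_{j, 0}\| = 1$ and $\|e^*_{j, a}\| \leq K$, we conclude that
\begin{equation}
\|T(x, \cdot)\|_{\pi} \leq \sum_{\beta} |c_{\beta}| K^{|\beta|} \leq e^{\eta m / 2} \big( 1 + d K p^{\theta / 2} \big)^{|B|} \leq e^{2 \eta |B|},
\end{equation}
by the choice of $p$ and the bound $m / 2 \leq |B|$.
\end{proof}

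\subsection{Removal of blocks and first consequences}\label{sec_ind}

We can now combine Proposition \ref{prop_block} with the cross approximation.

\begin{proof}[Proof of Theorem \ref{thm_main}]
If $r(T) \leq 1$, then $T$ is decomposable and its two norms coincide. So we only consider $r(T) \geq 2$, and we may take $\eta \leq 1$.

Assume first that all $E_j$ are $K$-regular. Let $\kappa$ be given by Proposition \ref{prop_block}, and put $C := \kappa^{-1} \log d$. For a fixed integer $R \geq 2$, we show by strong induction on $k$ that
\begin{equation}\label{eq_ind}
r(T) \leq R \quad \Longrightarrow \quad \|T\|_{\pi} \leq e^{3 \eta k} R^C \|T\|_{\eps}.
\end{equation}
If $R > e^{\kappa k}$, then $d^k \leq R^C$, and (\ref{eq_ind}) follows from (\ref{eq_triv}). If $R \leq e^{\kappa k}$, we normalize $\|T\|_{\eps} = 1$, take $B$ from Proposition \ref{prop_block}, and decompose $T$ by Lemma \ref{lem_cross}. The tensors $w_a$ have order $k - |B| < k$, injective norm at most $1$, and flattening rank at most $R$ by (\ref{eq_hered}). There are at most $R$ of them. By the induction hypothesis and (\ref{eq_block}),
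\begin{equation}
\|T\|_{\pi} \leq \sum_a \|w_a\|_{\pi} \|T(x^a, \cdot)\|_{\pi} \leq e^{3 \eta (k - |B|)} R^C \cdot e^{3 \eta |B|}.
\end{equation}
This proves (\ref{eq_ind}).

In general, we replace the norms of the $E_j$ by those of Lemma \ref{lem_reg}, and the norms of the $V_j$ by their duals. The constant $K$ depends only on $d$ and $\eta$. Each of $\|T\|_{\eps}$ and $\|T\|_{\pi}$ changes by a factor at most $e^{\eta k / 2}$. So (\ref{eq_ind}) with $R = r(T)$ gives (\ref{eq_main}) with $4 \eta$ in place of $\eta$, which is enough.
\end{proof}

Let us spell out the cases of $\ell_1$ and $\ell_{\infty}$. A polynomial $P(z_1, \ldots, z_k)$ of degree at most one in each variable defines a multilinear form on $(\C^2)^k$ by
\begin{equation}
T_P(x) := x_{1,0} \cdots x_{k,0} \cdot P(x_{1,1} / x_{1,0}, \ldots, x_{k,1} / x_{k,0}).
\end{equation}
Denote by $\partial(P)$ the dimension of the span of $P$ and its partial derivatives of all orders. The space $W_S(T_P)$ is spanned by derivatives of $P$ in which the variables outside $S$ are set to zero. Hence $r(T_P) \leq \partial(P)$.

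\begin{cor}
Let $\eta > 0$ and let $C$ be as in Theorem \ref{thm_main}.

a) If $P = \sum a_{\alpha} z^{\alpha}$ has degree at most one in each of its $k$ variables, then
\begin{equation}
\sum |a_{\alpha}| \leq e^{\eta k} \cdot \partial(P)^C \cdot \sup_{|z_1|, \ldots, |z_k| \leq 1} |P(z)|.
\end{equation}

b) Let $F : [d]^k \to \C$ satisfy $|F| \leq 1$ and have rank at most $R$ for every partition of the variables into two groups. Then $F(i_1, \ldots, i_k) = \sum_a c_a \prod_j g_{a, j}(i_j)$ for some functions $|g_{a, j}| \leq 1$ and coefficients with $\sum |c_a| \leq e^{\eta k} R^C$.
\end{cor}

\begin{proof}
For a), take $V_j = \ell_1^2$. Then $\|T_P\|_{\pi} = \sum |a_{\alpha}|$, and $\|T_P\|_{\eps}$ is the supremum of $|P|$ over the polydisc. For b), take $V_j = \ell_{\infty}^d$, so that $\|F\|_{\eps} = \max |F|$.
\end{proof}

\subsection{Necessity of the hypotheses}\label{sec_ex}

In the four examples below all norms are Euclidean or Hermitian. By duality, $\|T\|_2^2 \leq \|T\|_{\pi} \|T\|_{\eps}$. So whenever $\|T\|_{\eps} \leq 1$, the ratio $\|T\|_{\pi} / \|T\|_{\eps}$ is at least $\|T\|_2^2$.

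a) \textit{Real scalars.} On $(\mathbb{R}^2)^k$, let $T(x) := \operatorname{Re} \prod_j (x_{j,0} + \sqrt{-1} \, x_{j,1})$. Then $r(T) \leq 2$, the real injective norm is $1$, and $\|T\|_2^2 = 2^{k-1}$. Other real counterexamples appear in \cite{DGR, Fin}.

b) \textit{Flattenings along intervals.} For even $k$, let $T(x) := \prod_{i = 1}^{k/2} (x_{2i-1,0} \, x_{2i,0} + x_{2i-1,1} \, x_{2i,1})$. Its flattenings along intervals of $[k]$ have rank at most $4$, while $\|T\|_{\eps} = 1$ and $\|T\|_2^2 = 2^{k/2}$.

c) \textit{Dependence on $d$.} Let $k = d$ and let $T$ be the determinant of $d$ vectors of $\C^d$. Then $r(T) \leq 2^d$, $\|T\|_2^2 = d!$, and $\|T\|_{\eps} = 1$ by Hadamard's inequality. Hence $C(d, \eta) \geq (\log d - 1 - \eta) / \log 2$.

d) \textit{The factor $e^{\eta k}$.} Let $d = 2$, $k = n^2$ and $T := T_P$ for $P := \det (z_{ij})_{i, j \leq n}$. The non-zero derivatives of $P$ are minors up to sign, so $r(T) \leq \binom{2n}{n} \leq 4^n$. Hadamard's inequality gives $|P(z)|^2 \leq \prod_{i, j} (1 + |z_{ij}|^2)$, that is, $\|T\|_{\eps} \leq 1$. As $\|T\|_2^2 = n!$, no power of $r(T)$ alone bounds the ratio of the two norms.

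\section{The Hermitian case}\label{sec_herm}

This section is independent of Section \ref{sec_main} and proves Theorem \ref{thm_herm}. In Section \ref{sec_meas} we show that measuring an entangled factor reveals information about the others. In Section \ref{sec_decr} we pay for such measurements with the average entropy of the flattenings.

\subsection{Measurement of one factor}\label{sec_meas}

We first recall some standard facts, see \cite{Wat}. A \textit{state} on a finite dimensional Hermitian space (here of any dimension) is a positive semidefinite operator $\rho$ of trace one. Its entropy is $H(\rho) := - \operatorname{Tr} \rho \log \rho \in [0, \log \operatorname{rk} \rho]$. A unit vector of $F \otimes F'$ defines, by partial traces, states $\rho_F$ and $\rho_{F'}$, and $H(\rho_F) = H(\rho_{F'})$. We denote the trace norm by $\|\cdot\|_1$.

If $\rho = \sum p_e \rho^e$ is a convex combination of states, the quantum Pinsker inequality gives
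\begin{equation}\label{eq_pinsker}
H(\rho) - \sum p_e H(\rho^e) \geq \frac{1}{2} \sum p_e \|\rho^e - \rho\|_1^2.
\end{equation}
If $\rho, \rho'$ are states on $\C^d \otimes F$ with $t := \|\rho - \rho'\|_1 < 1$, the Alicki--Fannes inequality \cite{AF} gives
\begin{equation}\label{eq_af}
\big| \big( H(\rho) - H(\rho_F) \big) - \big( H(\rho') - H(\rho'_F) \big) \big| \leq 4 t \log d - 2 t \log t - 2 (1 - t) \log (1 - t).
\end{equation}
The right-hand side tends to $0$ with $t$ and does not involve $\dim F$.

We fix a set $\mathcal{E}$ of $d^2$ unit vectors of $\C^d$ whose orthogonal projectors form a basis of $\operatorname{End}(\C^d)$. The existence of such a set is the one point in the proof of Theorem \ref{thm_main} which requires complex scalars. We complete each vector of $\mathcal{E}$ to an orthonormal basis, and obtain a family $\mathcal{B}$ of $d^2$ bases.

Let $\psi \in \C^d \otimes F \otimes F'$ be a unit vector, and let $\rho_0$ be the induced state on $\C^d$. For $b \in \mathcal{B}$, write
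\begin{equation}\label{eq_dec}
\psi = \sum_{e \in b} \sqrt{p_e} \cdot e \otimes \psi_e, \qquad \|\psi_e\|_2 = 1.
\end{equation}
Let $\rho_F^e$ be the state on $F$ induced by $\psi_e$. Then $\rho_F = \sum p_e \rho_F^e$, and we put
\begin{equation}
\chi_b(F) := H(\rho_F) - \sum_{e \in b} p_e H(\rho_F^e) \geq 0.
\end{equation}

\begin{lem}\label{lem_meas}
For any $\tau > 0$, there is $c = c(d, \tau) > 0$ such that whenever $H(\rho_0) \geq \tau$, we have
\begin{equation}
\sum_{b \in \mathcal{B}} \big( \chi_b(F) + \chi_b(F') \big) \geq c.
\end{equation}
\end{lem}

\begin{proof}
By symmetry, we may assume that $H(\rho_F) \geq H(\rho_{F'})$. Let $\rho$ be the state induced by $\psi$ on $\C^d \otimes F$, and let $\rho' := \rho_0 \otimes \rho_F$. As $H(\rho) = H(\rho_{F'})$, we have
\begin{equation}
H(\rho) - H(\rho_F) \leq 0, \qquad H(\rho') - H(\rho'_F) = H(\rho_0) \geq \tau.
\end{equation}
By (\ref{eq_af}), the operator $\Theta := \rho - \rho'$ satisfies $\|\Theta\|_1 \geq c_1$ for some $c_1 = c_1(d, \tau) > 0$.

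For $e \in \mathcal{E}$, let $\Theta_e \in \operatorname{End}(F)$ be the compression of $\Theta$ to $e \otimes F$. Then $\Theta_e = p_e (\rho_F^e - \rho_F)$. Moreover, $\Theta = \sum_{e \in \mathcal{E}} G_e \otimes \Theta_e$, where $(G_e)$ is the basis of $\operatorname{End}(\C^d)$ dual to our projectors under the trace pairing. So some $e \in \mathcal{E}$ satisfies $\|\Theta_e\|_1 \geq c_2 := c_1 / \sum_{e' \in \mathcal{E}} \|G_{e'}\|_1$. For a basis $b \in \mathcal{B}$ containing this $e$, the inequality (\ref{eq_pinsker}) gives
\begin{equation}
\chi_b(F) \geq \frac{1}{2} p_e \|\rho_F^e - \rho_F\|_1^2 \geq \frac{1}{2} \|\Theta_e\|_1^2 \geq \frac{c_2^2}{2}.
\end{equation}
The other terms of the sum are non-negative, so we may take $c := c_2^2 / 2$.
\end{proof}

\subsection{Entropy decrement}\label{sec_decr}

For a unit vector $\psi \in (\C^d)^{\otimes k}$ and $S \subset [k]$, let $\rho_S$ be the induced state on the factors in $S$. Its rank is $\dim W_S(\psi)$. Hence the average entropy satisfies
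\begin{equation}\label{eq_phi}
0 \leq \Phi(\psi) := 2^{-k} \sum_{S \subset [k]} H(\rho_S) \leq \log r(\psi).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_herm}]
Let $c$ be given by Lemma \ref{lem_meas}, and put $\mu := 2 d^2 c^{-1} \log d$. We prove by induction on $k$ that any unit vector $\psi \in (\C^d)^{\otimes k}$ satisfies
\begin{equation}\label{eq_claim}
- \log \|\psi\|_{\eps}^2 \leq \mu \Phi(\psi) + \tau k.
\end{equation}
By (\ref{eq_phi}), this implies the theorem with $\lambda := \max \{ \mu / 2, 4 \}$.

Suppose first that $H(\rho_{\{j\}}) < \tau$ for all $j$. This is always the case for $k = 1$. Expand $\psi$ in the tensor product of orthonormal eigenbases of the $\rho_{\{j\}}$. The squared moduli of the coefficients form a probability distribution whose marginals are the spectra of the $\rho_{\{j\}}$. By subadditivity, its Shannon entropy is at most $\tau k$. So one of these probabilities is at least $e^{-\tau k}$, which gives (\ref{eq_claim}).

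Suppose now that $H(\rho_{\{j\}}) \geq \tau$ for some $j$, and let $J := [k] \setminus \{j\}$. Since $H(\rho_S) = H(\rho_{S^c})$, the number $\Phi(\psi)$ is also the average of $H(\rho_S)$ over $S \subset J$. Decomposing $\psi$ along the $j$-th factor as in (\ref{eq_dec}), we therefore get
\begin{equation}\label{eq_drop}
\Phi(\psi) - \sum_{e \in b} p_e \Phi(\psi_e) = 2^{1-k} \sum_{S \subset J} \chi_b(F_S),
\end{equation}
where $F_S$ is the tensor product of the factors in $S$.

We apply Lemma \ref{lem_meas} to all pairs $(F_S, F_{J \setminus S})$. It shows that the sum of the right-hand sides of (\ref{eq_drop}) over $b \in \mathcal{B}$ is at least $c / 2$. Fix $b$ for which the right-hand side is at least $c / (2 d^2)$. As $- \sum p_e \log p_e \leq \log d$, the choice of $\mu$ gives
\begin{equation}
\sum_{e \in b, \ p_e > 0} p_e \big( \mu \Phi(\psi_e) - \log p_e \big) \leq \mu \Phi(\psi).
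\end{equation}
Hence $\mu \Phi(\psi_e) - \log p_e \leq \mu \Phi(\psi)$ for some $e$ with $p_e > 0$. Since $\|\psi\|_{\eps}^2 \geq p_e \|\psi_e\|_{\eps}^2$, the induction hypothesis for $\psi_e$ yields (\ref{eq_claim}).
\end{proof}

\section{Norms on products of linear systems}\label{sec_appl}

We now return to the setting of the introduction. Section \ref{sec_large} proves the converse to Theorem \ref{thm_main}. Sections \ref{sec_growth} and \ref{sec_entr} deduce the criteria in terms of growth and of entropy.

\subsection{Subspaces of large dimension}\label{sec_large}

The following proof combines random signs, as in the Kahane--Salem--Zygmund inequality, with the optimal designs of Kiefer--Wolfowitz \cite{KW}.

\begin{proof}[Proof of Theorem \ref{thm_low}]
Choose a probability measure $\nu$ on $\Sigma_{[k]}$ which maximizes the Gram determinant in $L^2(\nu)$ of a fixed basis of $W$. It exists by compactness, and the maximum is positive. Let $u_1, \ldots, u_n$ be an $L^2(\nu)$-orthonormal basis of $W$. Its Gram determinant for the measure $(1 - t) \nu + t \delta_x$ equals $(1 - t)^{n-1} (1 - t + t \sum |u_b(x)|^2)$. The derivative at $t = 0$ is non-positive, so
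\begin{equation}\label{eq_kw}
\sum_{b = 1}^n |u_b(x)|^2 \leq n \quad \text{for all } x \in \Sigma_{[k]}.
\end{equation}

For independent uniform signs $\xi_1, \ldots, \xi_n$, define $T \in W$ and $Q \in E_1 \otimes \cdots \otimes E_k$ by
\begin{equation}
T := \sum_b \xi_b u_b, \qquad \langle Q, w \rangle := \sum_b \xi_b \int w \, \overline{u_b} \, d\nu \quad \text{for } w \in V_1 \otimes \cdots \otimes V_k.
\end{equation}
Then $n = \langle Q, T \rangle \leq \|Q\|_{\eps} \|T\|_{\pi}$.

The value of $T$ or of $Q$ at a $k$-tuple of unit vectors has the form $\sum \xi_b a_b$ with $\sum |a_b|^2 \leq s^2$. For $T$ we may take $s = \sqrt{n}$ by (\ref{eq_kw}). For $Q$ we may take $s = 1$ by Bessel's inequality, as a product of unit vectors is bounded by $1$ on $\Sigma_{[k]}$. By Hoeffding's inequality for the real and imaginary parts, such a sum exceeds $2 s \sqrt{\ell}$ in modulus with probability at most $4 e^{-\ell}$.

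The unit sphere of each $V_j$ and $E_j$ has a $\frac{1}{2k}$-net with at most $(5k)^{2d}$ points. Changing one argument at a time, we see that the injective norm of a $k$-linear form is at most twice its largest modulus on the product of the nets. This product has at most $M := (5k)^{2dk}$ points. Take $\ell := \log (16 M) \leq 4 d k \log (5k)$. With probability at least $1/2$, we then have both $\|T\|_{\eps} \leq 4 \sqrt{n \ell}$ and $\|Q\|_{\eps} \leq 4 \sqrt{\ell}$. For such signs,
\begin{equation}
\frac{\|T\|_{\pi}}{\|T\|_{\eps}} \geq \frac{n}{\|Q\|_{\eps} \|T\|_{\eps}} \geq \frac{\sqrt{n}}{16 \ell},
\end{equation}
which gives the required bound.
\end{proof}

\subsection{The growth criterion}\label{sec_growth}

We pass from subspaces to quotients by duality.

\begin{proof}[Proof of Theorem \ref{thm_alg}]
The transpose of the multiplication map identifies $A_k^*$ with the subspace of $E_1 \otimes \cdots \otimes E_k$ formed by the tensors
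\begin{equation}\label{eq_dual}
T(v_1, \ldots, v_k) = \varphi(v_1 \cdots v_k), \qquad \varphi \in A_k^*.
\end{equation}
The dual of a quotient norm is the restriction of the dual norm. So the duals of $N_k^{\pi}$ and $N_k^{\eps}$ are the restrictions to $A_k^*$ of $\|\cdot\|_{\eps}$ and $\|\cdot\|_{\pi}$ respectively, and
\begin{equation}
\Gamma_k = \max \big\{ \|T\|_{\pi} / \|T\|_{\eps} \, : \, T \in A_k^* \setminus \{0\} \big\}.
\end{equation}
The lower bound in (\ref{eq_alg}) now follows from Theorem \ref{thm_low}.

For $S \subset [k]$, let $A_S \subset \mathcal{A}$ be the product of the $V_j$, $j \in S$. By (\ref{eq_dual}) and commutativity, every form in $W_S(T)$ factors through $A_S$. Multiplication by a product of non-zero elements of the $V_j$, $j \notin S$, embeds $A_S$ in $A_k$, because $\mathcal{A}$ has no zero divisors. Hence $r(T) \leq \dim A_k$ for all $T \in A_k^*$, and Theorem \ref{thm_main} gives the upper bound. The last assertion follows since $\eta > 0$ is arbitrary.
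\end{proof}

\begin{exa}\label{ex_sup}
Let $\mathcal{A} = \C[x, y]$, and let $\sigma$ be its automorphism with $\sigma(x) = 2x$ and $\sigma(y) = y / 2$. Endow the span $V$ of $1, x^2, y, xy$ with the $\ell_1$-norm, and transport this norm to $V_{j+1} := \sigma^j(V)$. The dimension of $A_k$ grows polynomially, so $N^{\pi} \sim N^{\eps}$.

The sup-norm of $f \in A_k$ for the Fubini--Study metrics of these norms is the supremum over $\C^2$ of $|f| / (\phi_0 \cdots \phi_{k-1})$, where $\phi_j := \max \{ 1, 4^j |x|^2, 2^{-j} |y|, |xy| \}$. For $k \geq 2$, we have $\phi_0 \phi_{k-1} \geq 2^{k-1} |xy|$, so the sup-norm of $xy$ is at most $2^{1-k}$. On the other hand, a product of basis vectors of $V_1, \ldots, V_k$ which is proportional to $xy$ is equal to $xy$. Hence $N_k^{\pi}(xy) = 1$, and $N^{\pi}$ is not equivalent to this sup-norm.
\end{exa}

\subsection{Twisted section rings and topological entropy}\label{sec_entr}

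It remains to relate growth to entropy. For automorphisms, the dichotomy between polynomial and exponential growth of twisted rings goes back to Artin--Van den Bergh \cite{AV}, Keeler \cite{Kee} and Rogalski--Zhang \cite{RZ}. We include a short proof of the version we need, which also covers non-invertible maps.

\begin{proof}[Proof of Theorem \ref{thm_dyn}]
Dividing each $V_j$ by a non-zero section, we view it inside the function field of $X$. By Theorem \ref{thm_alg}, we have to show that $\log \dim A_k = o(k)$ if and only if $\sigma$ has zero entropy.

Assume that the entropy vanishes. By Yomdin's theorem \cite{Yom}, the entropy of a $\mathcal{C}^{\infty}$ self-map of a compact manifold is at least the logarithm of the spectral radius of its action on real cohomology. So all eigenvalues of $\sigma^*$ on $H^2(X, \mathbb{R})$ have modulus at most $1$, and $c_1(L_k)$ grows at most polynomially in $k$. The bundle $L_k$ is very ample, being the product of a very ample and a globally generated one. A non-degenerate irreducible projective variety has degree larger than its codimension. With $n := \dim X$, this gives
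\begin{equation}
\dim A_k \leq \dim H^0(X, L_k) \leq c_1(L_k)^n + n,
\end{equation}
and the right-hand side is bounded by a polynomial in $k$.

Assume now that the entropy is positive. Fix an auxiliary Hermitian product on $V^*$. For $x \in X$, let $\xi(x) \in V^*$ be a unit vector representing the evaluation at $x$. As $L$ is very ample,
\begin{equation}
\varrho(x, y) := \big( 1 - |\langle \xi(x), \xi(y) \rangle|^2 \big)^{1/2}
\end{equation}
is a distance defining the topology of $X$. By the definition of entropy, there are $s, h > 0$ such that for infinitely many $k$, some set $Z \subset X$ with $|Z| \geq e^{hk}$ satisfies $\max_{0 \leq j < k} \varrho(\sigma^j x, \sigma^j y) \geq 2s$ for all distinct $x, y \in Z$.

We first extract orbits which are separated at many times. Partition $X$ into $M$ cells of diameter less than $2s$, and let
\begin{equation}
J(x, y) := \big\{ 0 \leq j < k \, : \, \varrho(\sigma^j x, \sigma^j y) \geq s \big\}.
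\end{equation}
For fixed $x$, a point $y \in Z$ is determined by $J(x, y)$ and by the cells containing $\sigma^j y$, $j \in J(x, y)$. Indeed, two points with the same data stay at distance less than $2s$ at all times $j < k$. So for $t, \theta \in \, ]0, 1[$, the number of $y \in Z$ with $|J(x, y)| \leq \theta k$ is at most
\begin{equation}
\sum_{i \leq \theta k} \binom{k}{i} M^i \leq t^{- \theta k} (1 + t M)^k.
\end{equation}
Choosing first $t$ and then $\theta$ small, independently of $k$, we make this at most $e^{hk/2}$. A greedy selection then gives $Z' \subset Z$ with $|Z'| \geq e^{hk/2}$ and $|J(x, y)| > \theta k$ for all distinct $x, y \in Z'$.

The unit vectors $\xi(x) \otimes \xi(\sigma x) \otimes \cdots \otimes \xi(\sigma^{k-1} x)$, $x \in Z'$, represent evaluations at points of $X$, so they belong to $A_k^*$. Their pairwise scalar products have modulus at most $(1 - s^2)^{\theta k / 2} \leq e^{-ck}$, where $c := \min \{ h, s^2 \theta \} / 2$. Any $\lfloor e^{ck} \rfloor$ of them have a strictly diagonally dominant Gram matrix and are therefore linearly independent. Hence $\dim A_k \geq \lfloor e^{ck} \rfloor$ for infinitely many $k$, which completes the proof.
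\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} R. Alicki and M. Fannes. Continuity of quantum conditional information. \textit{J. Phys. A}, 37:L55--L57, 2004.

\bibitem{AV} M. Artin and M. Van den Bergh. Twisted homogeneous coordinate rings. \textit{J. Algebra}, 133:249--271, 1990.

\bibitem{AMH} G. Aubrun and A. M\"uller-Hermes. Asymptotic tensor powers of Banach spaces. arXiv:2110.12828.

\bibitem{BH} F. G. S. L. Brand\~ao and A. W. Harrow. Product-state approximations to quantum states. \textit{Comm. Math. Phys.}, 342:47--80, 2016.

\bibitem{DGR} V. Dimant, D. Galicer and J. T. Rodr\'iguez. The polarization constant of finite dimensional complex spaces is one. arXiv:1908.08107.

\bibitem{FU} M. Fern\'andez-Unzueta. The Segre cone of Banach spaces and multilinear operators. arXiv:1804.10641.

\bibitem{Fin} S. Finski. Submultiplicative norms and filtrations on section rings. arXiv preprint, 2022.

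\bibitem{GT} S. A. Goreinov and E. E. Tyrtyshnikov. The maximal-volume concept in approximation by low-rank matrices. \textit{Contemp. Math.}, 280:47--51, 2001.

\bibitem{Kee} D. S. Keeler. Criteria for $\sigma$-ampleness. \textit{J. Amer. Math. Soc.}, 13:517--532, 2000.

\bibitem{KW} J. Kiefer and J. Wolfowitz. The equivalence of two extremum problems. \textit{Canad. J. Math.}, 12:363--366, 1960.

\bibitem{RT} P. Raghavendra and N. Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. In \textit{Proceedings of SODA 2012}, pages 373--387.

\bibitem{RZ} D. Rogalski and J. J. Zhang. Canonical maps to twisted rings. \textit{Math. Z.}, 259:433--455, 2008.

\bibitem{Wat} J. Watrous. \textit{The Theory of Quantum Information}. Cambridge University Press, 2018.

\bibitem{Yom} Y. Yomdin. Volume growth and entropy. \textit{Israel J. Math.}, 57:285--300, 1987.

\end{thebibliography}

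\end{document}
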